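\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sa}{\mathbb S}
\newcommand{\Mi}{\mathbb M}
\newcommand{\La}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\medskip{\it Proof.} }
\newcommand{\done}{\hfill$\dashv$\medskip}

\title[Analytic maximal antichains in tree forcings]{Analytic maximal antichains in Sacks, Miller and Laver forcing are countable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every analytic maximal antichain in Sacks, Miller or Laver forcing is countable. This is the counterpart, for these three forcings, of Mathias' theorem that no infinite mad family is analytic. The proof builds conditions along ultrafilters, and uses an invariance property of the member of the antichain which contains such a condition. For Sacks and Miller forcing the ultrafilters come from minimal idempotents, and under large cardinals the result extends to all antichains in $L(\mathbb R)$. We also show that there are no nontrivial analytic mad families of block sequences in Gowers' space $\FIN_k$.
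\end{abstract}

\maketitle

\section{Introduction}

A maximal almost disjoint (mad) family is a maximal antichain in the infinite subsets of $\omega$, ordered by inclusion. Mathias \cite{mathias} proved that an infinite one is never analytic. The same question can be asked of any definable partial order: must a large maximal antichain be complicated? In this paper we answer it for the tree forcings of Sacks, Miller and Laver.

We recall the definitions. \emph{Sacks forcing} $\Sa$ consists of the nonempty trees $T\subseteq 2^{<\omega}$ in which every node has two incomparable extensions. \emph{Miller forcing} $\Mi$ consists of the nonempty trees $T\subseteq\omega^{<\omega}$ in which every node extends to one with infinitely many immediate successors. \emph{Laver forcing} $\La$ consists of the trees $T\subseteq\omega^{<\omega}$ with a stem such that every node extending the stem has infinitely many immediate successors. All three are ordered by inclusion. An \emph{antichain} is a set of conditions no two of which contain a common condition. Each of these forcings has closed antichains of size continuum. Each also has countably infinite maximal antichains, such as the cones above the nodes $0^n1$ in the case of $\Sa$.

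Mathias' theorem has been extended in several directions. T\"ornquist \cite{tornquist} showed that Solovay's model has no infinite mad families. Schrittesser and T\"ornquist \cite{st} derived the same conclusion from the Ramsey property of all sets together with a uniformization principle, and He, Luo and Zhang \cite{hlz} removed that principle. There are versions for the iterated Fr\'echet ideals \cite{hst,hlz} and for vector spaces over the field with two elements \cite{hs-vector}. But analogy is not a safe guide here: Horowitz and Shelah \cite{hs-med} constructed a Borel maximal eventually different family. For tree forcings the \emph{sizes} of maximal antichains have been studied, for example in \cite{hein-spinas}. To our knowledge the question of their definability has remained open, although we cannot point to an explicit statement of it in print.

\begin{theorem}\label{t.main}
Every analytic maximal antichain in $\Sa$, $\Mi$ or $\La$ is countable.
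\end{theorem}

In particular, there is no uncountable analytic family of perfect subsets of $2^\omega$ which is maximal among the families of perfect sets with pairwise countable intersections. In $L$, the usual recursion along the canonical well-order gives uncountable $\Sigma^1_2$ maximal antichains in all three forcings, so ZFC cannot prove the theorem for $\Sigma^1_2$ sets.

\medskip

Here is an outline of the proof. We build a condition $\tilde x$ by an infinite sequence $x$ of moves, each chosen from a set in a prescribed ultrafilter. Maximality of the antichain implies that, for almost all $x$, the condition $\tilde x$ is contained in a member $a(x)$. Two conditions which overlap in a third must give the same member. For Miller and Laver forcing this makes $a(x)$ constant on a large set, and we choose the ultrafilters so that no single member can be that large. The passage from invariance to constancy on a Ramsey-large set is the technique of \cite{st}. The idea of applying a Ramsey theorem to the set of $x$ with $\tilde x$ contained in a member appears in \cite{hlz}.

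Two difficulties arise that are absent for mad families. First, a subtree may skip splitting nodes of $\tilde x$, so that one of its moves is a composite of many moves of $x$. We meet this with idempotents, as in the Galvin--Glazer proof of Hindman's theorem and in \cite{bbh}. Second, two perfect trees which start differently need not overlap at all, so for Sacks forcing invariance does not give constancy. It gives only that a certain function agrees on almost all pairs of nodes. We show that a \emph{minimal} idempotent must separate the values of this function.

\section{Notation and background definitions}

We work in ZFC. Our references are \cite{kechris} for descriptive set theory, \cite{todorcevic} for Ramsey theory, and \cite{hindman-strauss} for compact semigroups. If $U$ is an ultrafilter, ``for $U$-most $x$'' means ``for a set of $x$ belonging to $U$''.

\subsection{Trees}
Sets of trees are regarded as subsets of the Cantor space $\mathcal P(\omega^{<\omega})$. We write $[T]$ for the set of branches of $T$, and $T_t$ for the set of nodes of $T$ comparable with $t$. The set of reals extending $t$ is $N_t$.

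\begin{lemma}\label{l.core}
Let $\PP$ be $\Sa$ or $\Mi$, and let $\A\subseteq\PP$ be an uncountable antichain. There is $K\in\PP$ such that $K_t\not\subseteq a$ for all $t\in K$ and $a\in\A$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is countable (for $\Sa$), or contained in a $\sigma$-compact set (for $\Mi$). A closed set is small exactly when it contains no $[P]$ with $P\in\PP$; see \cite[6.4 and 21.F]{kechris}. Thus $[a]\cap[b]$ is small for distinct $a,b\in\A$. Let $I$ be the $\sigma$-ideal generated by the small sets and the sets $[a]$, $a\in\A$. The whole space is not in $I$. Otherwise a countable $\A_0\subseteq\A$ would cover it up to a small set, and $[b]$ would be small for $b\in\A\setminus\A_0$.

Put $K=\{t:N_t\notin I\}$. The complement of $[K]$ is in $I$, so $[K_t]\notin I$ for every $t\in K$. Hence $K_t$ is not contained in a member of $\A$. Also $[K_t]$ is never small, so $K\in\PP$.
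\end{proof}

\subsection{Large trees}\label{s.large}
Let $X$ be a countable set. Suppose we are given a set of finite sequences from $X$, called \emph{positions}, which is closed under nonempty initial segments. Suppose each position $p$ carries a nonprincipal ultrafilter $U_p$ on $X$ such that $p\cat y$ is a position for $U_p$-most $y$. A \emph{run} is an element of $X^\omega$ whose nonempty initial segments are positions.

A \emph{large tree with stem $p$} is a set $\T$ of positions extending $p$ such that $p\in\T$, $\T$ is closed under initial segments extending $p$, and for every $r\in\T$ we have $r\cat y\in\T$ for $U_r$-most $y$. Two large trees with the same stem intersect in a large tree. A position $p$ \emph{accepts} $\X\subseteq X^\omega$ if $[\T]\subseteq\X$ for some large tree $\T$ with stem $p$.

We use the following theorem, which goes back to Louveau \cite{louveau}. In this form it is the ultra-Ellentuck theorem of \cite[Section 7.2]{todorcevic}.

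\begin{theorem}\label{t.ultra}
Let $\X$ be a set of runs which has the Baire property in the topology generated by the sets $[\T]$, for $\T$ a large tree. Then every position accepts either $\X$ or its complement. This applies in particular to every analytic set of runs.
\end{theorem}

In each application we have a countable set $Y$ and a Borel map $x\mapsto\tilde x$ from runs to subsets of $Y$. We also have an analytic family $\A\subseteq\mathcal P(Y)$ such that no $\tilde x$ is contained in two members of $\A$. We put
\[
\X=\{x:(\exists a\in\A)\ \tilde x\subseteq a\},
\]
and for $x\in\X$ we let $a(x)$ be the member containing $\tilde x$. The sets $\X$ and $\X_t=\{x\in\X:t\in a(x)\}$, for $t\in Y$, are analytic. A position $p$ is \emph{good} if it accepts $\X$, and in that case we define
\[
c(p)=\{t\in Y: p\text{ accepts }\X_t\}.
\]

\begin{lemma}\label{l.decide}
Let $\T$ be a large tree with stem $p$ and $[\T]\subseteq\X$. Then all positions in $\T$ are good, and the following hold.
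\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every finite $F\subseteq Y$ there is a large tree $\T'\subseteq\T$ with stem $p$ which \emph{decides} $F$, meaning that $a(x)\cap F=c(p)\cap F$ for all $x\in[\T']$. For such a tree, $c(r)\cap F=c(p)\cap F$ for all $r\in\T'$.
\item There is $x\in[\T]$ such that $c(x\res n)$ converges pointwise to $a(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of a large tree above one of its positions is again large. So the first assertion is clear, and (1) follows by applying Theorem \ref{t.ultra} to $\X_t$ for $t\in F$. For (2), enumerate $Y$ as $t_0,t_1,\dots$. Starting from $p_0=p$, choose a decreasing sequence of large trees $\T_n\subseteq\T$, where $\T_n$ has stem $p_n$ and decides $\{t_n\}$, and $p_{n+1}\in\T_n$ is a one-step extension of $p_n$. By (1), the union of the $p_n$ is as required.
\end{proof}

\subsection{Transitions}
A \emph{transition} on a countable set $X$ is a family $q=(q_y)_{y\in X}$ of ultrafilters on $X$. Transitions are multiplied by the rule
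\[
A\in(p*q)_y\iff\{y':A\in q_{y'}\}\in p_y.
\]
This is associative, and $p\mapsto p*q$ is continuous on the compact space $(\beta X)^X$. Hence every nonempty closed subsemigroup $\Gamma$ has a minimal left ideal containing an idempotent $q$ \cite[Chapter 2]{hindman-strauss}. We call such a $q$ a \emph{minimal idempotent} of $\Gamma$. It satisfies
\begin{equation}\label{e.min}
(\forall p\in\Gamma)(\exists r\in\Gamma)\quad q=r*p*q,
\end{equation}
because $\Gamma*p*q$ is a left ideal contained in the minimal one.

Given an idempotent $q$ and $A\subseteq X$, put $A^*=\{y\in A:A\in q_y\}$. From $q*q=q$ we see that $A\in q_y$ implies $A^*\in q_y$. In particular,
\begin{equation}\label{e.star}
A^*\in q_y\quad\text{for every }y\in A^*.
\end{equation}

\section{Proof of Theorem \ref{t.main}}

\subsection{Miller and Laver forcing}
Let $D\subseteq\omega^{<\omega}$ be nonempty. A transition $q$ on $D$ is \emph{spreading} if
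\[
\{t\in D:t\supsetneq s\text{ and }t(|s|)>n\}\in q_s
\]
for all $s\in D$ and $n\in\omega$. An \emph{$\Mi$-transition} is a spreading idempotent. An \emph{$\La$-transition} is a spreading transition in which every $q_s$ concentrates on immediate successors of $s$.

\begin{prop}\label{p.large}
Let $\PP$ be $\Mi$ or $\La$, let $q$ be a $\PP$-transition on $D$, and let $\A$ be an analytic maximal antichain in $\PP$. Then there are $a\in\A$ and a nonempty $L\subseteq D\cap a$ such that $L\in q_t$ for all $t\in L$.
\end{prop}

\begin{proof}
Fix $\pi:\omega\setminus\{0\}\to\omega$ which takes every value infinitely often and satisfies $\pi(i)<i$. A position is a sequence $(t_0,\dots,t_k)$ from $D$ such that:
\begin{itemize}
\item for $i>0$, the node $t_i$ properly extends $t_{\pi(i)}$, and is an immediate successor of it if $\PP=\La$;
\item if $0<i<j$ and $\pi(i)=\pi(j)=l$, then $t_i(|t_l|)<t_j(|t_l|)$.
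\end{itemize}
Its ultrafilter is $q_{t_{\pi(k+1)}}$. We call $t_i$ a \emph{child} of $t_{\pi(i)}$. For a run $x=(t_i)_{i\in\omega}$, let $\tilde x$ be the tree of initial segments of the $t_i$. Then $\tilde x\in\PP$, and its splitting nodes are exactly the $t_i$. We are in the setting of Section \ref{s.large}.

\claim{Subclaim 1} Some position of length one is good.

\pf Suppose not. For each $s\in D$, fix a large tree $\T_s$ with stem $(s)$ and $[\T_s]\cap\X=\emptyset$. For $r=(r_0,\dots,r_n)\in\T_s$ put
\[
u_r=r_{\pi(n+1)},\qquad A_r=\{t:r\cat t\in\T_s\}.
\]
Let $B_r=A_r^*$ if $\PP=\Mi$, and $B_r=A_r$ if $\PP=\La$. In both cases $B_r\in q_{u_r}$.

Build a run $x=(t_i)$ by the following rule: if $r\in\bigcup_s\T_s$ has all its entries among $t_0,\dots,t_k$, and $B_r\in q_{t_{\pi(k+1)}}$, then $t_{k+1}\in B_r$. The entries of a position are distinct, so there are only finitely many requirements at each step. By maximality there are $P\in\PP$ and $a\in\A$ with $P\subseteq\tilde x\cap a$.

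Let $W$ be the set of nodes with infinitely many immediate successors in $P$. These nodes are among the $t_i$. Fix $s\in W$. We show that every $r\in\T_s$ with entries in $W$ has a one-step extension of the same kind. Say the entries of $r$ are among $t_0,\dots,t_k$. Since $u_r\in W$, it has a child $t_j\in P$ with $j>k$, and the rule gives $t_j\in B_r$. If $\PP=\La$, then $t_j\in W$ and we are done. If $\PP=\Mi$, then \eqref{e.star} and the rule show inductively that all descendants of $t_j$ are in $B_r$. Either $t_j$ or one of its descendants is in $W$, and again we are done.

We thus obtain $x'\in[\T_s]$ with $\tilde x'\subseteq P\subseteq a$. This contradicts the choice of $\T_s$.\done

Fix a large tree $\T$ with a stem $(s)$ such that $[\T]\subseteq\X$.

\claim{Subclaim 2} The function $c$ is constant on $\T$.

\pf Suppose $p,p'\in\T$ and $t\in c(p)\setminus c(p')$. Take large trees $\T_0,\T_1\subseteq\T$, with stems $p$ and $p'$, which decide $\{t\}$. We build $x\in[\T_0]$ and $x'\in[\T_1]$ together with a set $C$ of common entries, beginning with $C=\{s\}$.

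To \emph{treat} $u\in C$, extend each of the two current positions within its tree until its next entry is to be a child of $u$. In both trees the set of permitted next entries belongs to $q_u$. So we can append the same node to both positions, and we add this node to $C$.

Arrange that every element of $C$ is treated infinitely often. The tree generated by $C$ is then a condition contained in $\tilde x\cap\tilde x'$. Hence $a(x)=a(x')$, whereas $t\in a(x)\setminus a(x')$.\done

Let $a$ be the constant value. By Lemma \ref{l.decide}(2), every $p\in\T$ extends to a run $x\in[\T]$ with $a(x)=a$. So $a\in\A$, and $a$ contains the set $L$ of all entries of positions in $\T$. A position in $\T$ containing $t$ can be extended in $\T$ until its next entry is to be a child of $t$. Therefore $L\in q_t$ for all $t\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} for $\Mi$]
Suppose $\A$ is an uncountable analytic maximal antichain. Take $K$ from Lemma \ref{l.core}, and let $D$ be the set of nodes with infinitely many immediate successors in $K$. The spreading transitions on $D$ form a nonempty closed semigroup $\Gamma$. Let $q$ be a minimal idempotent of $\Gamma$, and take $a$ and $L$ from Proposition \ref{p.large}.

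Put $Z=D\setminus a$. By the choice of $K$, every node of $K$ has an extension in $Z$. So there is $p\in\Gamma$ with $Z\in p_s$ for all $s\in D$. Extensions of nodes outside $a$ are outside $a$, so $Z\in(p*q)_s$ for all $s$. By \eqref{e.min}, $Z\in q_s$ for all $s$. For $s\in L$ this contradicts $L\in q_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} for $\La$]
Suppose $\A$ is an uncountable analytic maximal antichain. For $R\subseteq\omega^{<\omega}$ let
\[
\partial R=\{t\in R:t\cat n\in R\text{ for infinitely many }n\},
\]
and iterate $\partial$ transfinitely, taking intersections at limits. For $a\in\La$ write $a^+=\partial a$; this is the set of nodes of $a$ extending the stem. If $a,b\in\A$ are distinct, the iterated derivatives of $a^+\cap b^+$ reach $\emptyset$, since a nonempty fixed point would yield a Laver tree inside $a\cap b$. The rank of a Borel derivative is a $\mathbf\Pi^1_1$-rank, so by boundedness \cite[34.10 and 35.23]{kechris} there is $\alpha<\omega_1$ with
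\begin{equation}\label{e.bound}
\partial^\alpha(a^+\cap b^+)=\emptyset\quad\text{for all distinct }a,b\in\A.
\end{equation}

Call a node \emph{rich} if it lies in $a^+$ for uncountably many $a\in\A$. Let $\A'$ be the set of $b\in\A$ such that every node of $b^+$ is rich. Then $\A\setminus\A'$ is countable, so every rich node lies in $b^+$ for uncountably many $b\in\A'$.

We recursively define a set $D$ of nodes. Each $t\in D$ receives a label $(b,\beta)$ with $b\in\A'$, $t\in b^+$ and $\beta\le\alpha$. Start with a single node carrying a label $(b,0)$. Given $t$ with label $(b,\beta)$, add nodes $t\cat n_k$, where $n_0<n_1<\cdots$, as follows.
\begin{itemize}
\item If $\beta>0$, choose the $t\cat n_k$ in $b$ and label them $(b,\beta_k)$. Here the $\beta_k$ are nondecreasing and $\sup_k(\beta_k+1)=\beta$.
\item If $\beta=0$, choose distinct $b_k\in\A'$ with $t\in b_k^+$. Choose $t\cat n_k\in b_k$ and label it $(b_k,\alpha)$.
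\end{itemize}
Let $q_t$ be a nonprincipal ultrafilter concentrating on $\{t\cat n_k:k\in\omega\}$. This defines an $\La$-transition. Take $a$ and $L$ from Proposition \ref{p.large}, and note that $L\subseteq a^+$.

We claim that if $t\in L$ has label $(b,\beta)$, then $t\in\partial^\beta(a^+\cap b^+)$. We use induction on $\beta$, the case $\beta=0$ being clear. Let $\beta>0$. For each $\gamma<\beta$, infinitely many $k$ satisfy $t\cat n_k\in L$ and $\beta_k\ge\gamma$, and these nodes lie in $\partial^\gamma(a^+\cap b^+)$. So $t$ survives the first $\beta$ derivatives, as claimed.

By following decreasing ordinals within $L$, we reach some $t\in L$ with a label $(b,0)$. Infinitely many of its successors $t\cat n_k$ are in $L$, so one of them has $b_k\neq a$. By the claim it belongs to $\partial^\alpha(a^+\cap b_k^+)$, contradicting \eqref{e.bound}.
\end{proof}

\subsection{Sacks forcing}
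Suppose there is an uncountable analytic maximal antichain in $\Sa$. Take $K$ from Lemma \ref{l.core}, and let $e$ be the canonical isomorphism from $2^{<\omega}$ onto the splitting nodes of $K$. Replacing each member $a$ by $e^{-1}(a)$, we get an analytic family $\A$ of subtrees of $2^{<\omega}$ such that:
\begin{enumerate}[label=(\roman*)]
\item no perfect tree is contained in two members of $\A$;
\item every perfect tree has a perfect subtree contained in a member of $\A$;
\item no member of $\A$ contains all extensions of a node.
\end{enumerate}
It remains to prove the following.

\claim{Main Claim} No analytic family $\A$ satisfies (i)--(iii).

\medskip

Suppose $\A$ does. Let $X$ be the set of nonempty finite tuples from $2^{<\omega}$ in which any two entries are equal or incomparable. For $y\in X$, let $E(y)$ be the set of tuples $y'$ of the same length whose entries are pairwise incomparable and satisfy $y'(i)\supsetneq y(i)$ for all $i$. For a nonempty set $I$ of indices, $y\res I$ is the corresponding subtuple, taken in its original order. Let $\Gamma$ be the set of transitions $q$ on $X$ such that, for all $y$, $I$ and $A\subseteq X$,
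\begin{enumerate}[label=(\alph*)]
\item $E(y)\in q_y$;
\item $A\in q_{y\res I}$ if and only if $\{y'\in E(y):y'\res I\in A\}\in q_y$.
\end{enumerate}
Both conditions are closed and are preserved by $*$.

Elements of $\Gamma$ can be produced as follows. For each node $s$ choose pairwise incomparable proper extensions $z(s,k)$, $k\in\omega$, and fix a nonprincipal ultrafilter $U$ on $\omega$. For $y=(s_0,\dots,s_n)$, put $A\in p_y$ if
\begin{equation}\label{e.tensor}
\text{for $U$-most $k_0$, \dots, for $U$-most $k_n$,}\quad (z(s_0,k_0),\dots,z(s_n,k_n))\in A.
\end{equation}
Condition (a) holds because the $k_i$ may be taken distinct. Condition (b) holds because vacuous quantifiers can be dropped. So $\Gamma\neq\emptyset$, and we fix a minimal idempotent $q$ of $\Gamma$. Each $q_y$ is nonprincipal: if $\{y'\}\in q_y$, then $\{y'\}\in q_{y'}$ by idempotency, contrary to (a).

For a tuple $y$ of length $2^m+i$, where $0\le i<2^m$, let $d(y)$ be obtained by writing the entry $y(2i)$ twice in place. Indices start at $0$, so repeated application of $d$ sweeps through the entries from left to right, again and again. For a sequence $p=(x_0,\dots,x_k)$ from $X$, put
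\[
p^+=x_0\quad\text{if }k=0,\qquad p^+=d(x_k)\quad\text{if }k>0.
\]
The positions of length one are the sequences $\langle u\rangle$ whose only term is a $1$-tuple $(u)$. The one-step extensions of a position $p$ are the $p\cat y$ with $y\in E(p^+)$, and $U_p=q_{p^+}$.

For a run $x$ write $x_k^+=(x_0,\dots,x_k)^+$. Each entry of $x_k$ has one or two \emph{successors}, namely the entries of $x_{k+1}$ extending it. Let $\tilde x$ be the tree generated by all entries of all the $x_k$. Every entry is split during the next sweep, so $\tilde x$ is perfect. By (i) we are in the setting of Section \ref{s.large}. Note that if $P\subseteq\tilde x$ is perfect, then every entry lying in $P$ has a successor in $P$.

\claim{Subclaim 3} Let $\T$ be a large tree with stem $(x_0,\dots,x_m)$, let $v$ be an entry of $x_m$, and let $\T'$ be a large tree with stem $\langle v\rangle$. Then there is $x\in[\T]$ such that every perfect $P\subseteq(\tilde x)_v$ contains $\tilde x'$ for some $x'\in[\T']$.

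\pf For $r\in\T'$ let $B_r=\{y:r\cat y\in\T'\}^*$, so that $B_r\in q_{r^+}$. Build $x\in[\T]$ by the following rule, for $k\ge m$: if every term of $r\in\T'$ is a subtuple of one of $x_0,\dots,x_k$, and $B_r\in q_{x_k^+\res I}$, then $x_{k+1}\res I\in B_r$. At each step there are finitely many such pairs $(r,I)$. By (b), each of them restricts $x_{k+1}$ to a set in $q_{x_k^+}$, so the rule can be obeyed.

Let $P\subseteq(\tilde x)_v$ be perfect. Call $r\in\T'$ \emph{ready} if there are $k\ge m$ and $I$ such that:
\begin{itemize}
\item every term of $r$ is a subtuple of one of $x_0,\dots,x_k$, with entries in $P$;
\item $r^+=x_k^+\res I$, and all entries of $x_{k+1}\res I$ are in $P$.
\end{itemize}
The position $\langle v\rangle$ is ready, with $k=m$. It suffices to show that a ready position has a ready one-step extension.

Let $k$ and $I$ witness that $r$ is ready, and put $w_{k+1}=x_{k+1}\res I$. The rule gives $w_{k+1}\in B_r$. Given a subtuple $w_l$ of $x_l$ with entries in $P$, form $w_{l+1}$ by replacing each entry with a successor in $P$. Then $w_l=x_l^+\res J$ and $w_{l+1}=x_{l+1}\res J$ for some $J$. By \eqref{e.star} and the rule, $w_l\in B_r$ for all $l>k$.

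Let $j$ be the index which $d$ repeats in tuples of the length of $w_{k+1}$. For some $l>k$, the entry $w_l(j)$ of $x_l$ has two successors in $P$, since otherwise only one branch of $P$ would pass through $w_{k+1}(j)$. For this $l$ we have $d(w_l)=x_l^+\res I'$ for an index set $I'$ such that all entries of $x_{l+1}\res I'$ are in $P$. Thus $r\cat w_l$ is ready.\done

Every position $\langle u\rangle$ is good. Otherwise some large tree $\T'$ with stem $\langle u\rangle$ would have $[\T']\cap\X=\emptyset$. Apply Subclaim 3 with $\T=\T'$ and $v=u$, and use (ii) to choose $P$ inside a member of $\A$. The resulting $x'$ is in $[\T']\cap\X$, a contradiction.

We may therefore write $c(u)=c(\langle u\rangle)$ for every node $u$. Clearly $u\in c(u)$. The next subclaim is the invariance property we need.

\claim{Subclaim 4} If $p$ is good and $v$ is an entry of the last term of $p$, then $c(p)=c(v)$.

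\pf Fix a node $t$. Take large trees $\T$ and $\T'$, with stems $p$ and $\langle v\rangle$, whose branches lie in $\X$ and which decide $\{t\}$. Subclaim 3 gives $x\in[\T]$ and $x'\in[\T']$ with $\tilde x'\subseteq\tilde x$. By (i), $a(x)=a(x')$. So $c(p)$ and $c(v)$ agree at $t$.\done

Together with Lemma \ref{l.decide}(1), this shows that for all nodes $u$ and $t$,
\begin{equation}\label{e.stable}
c(v)\text{ and }c(u)\text{ agree at }t,\quad\text{for $q_{(u)}$-most }(v).
\end{equation}
Next, take a large tree with stem $\langle\emptyset\rangle$ whose branches lie in $\X$, and a position $\langle\emptyset\rangle\cat(s_0)$ in it. Its one-step extensions in this tree are good, so Subclaim 4 gives
\begin{equation}\label{e.equal}
c(v_0)=c(v_1)\quad\text{for $q_{(s_0,s_0)}$-most }(v_0,v_1).
\end{equation}

\claim{Subclaim 5} For every node $s$, the set $V=\{c(u):u\supseteq s\}$ is infinite.

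\pf Suppose $V$ is finite. Choose a finite set $F$ of nodes such that distinct elements of $V$ have distinct intersections with $F$. Let $u\supseteq s$, and take a large tree with stem $\langle u\rangle$ whose branches lie in $\X$ and which decides $F$. By Lemma \ref{l.decide}(2), it has a branch $x$ with $c(x\res n)\to a(x)$. By Subclaim 4 each $c(x\res n)$ is in $V$, so $a(x)\in V$. Since $a(x)$ agrees with $c(u)$ on $F$, we get $c(u)=a(x)\in\A$.

Hence $V\subseteq\A$. As $u\in c(u)$, the finitely many trees in $V$ cover all extensions of $s$. But by (iii) we can extend $s$ so as to leave these trees one after another.\done

We can now finish. Using Subclaim 5, recursively choose nodes $z(s,k)\supseteq s\cat 0^k1$ so that the values $c(z(s,k))$ are distinct for distinct pairs $(s,k)$. Let $p\in\Gamma$ be given by \eqref{e.tensor}, and put
\[
Z=\{(v_0,v_1)\in X:c(v_0)\neq c(v_1)\}.
\]
Then $Z\in p_y$ for every pair $y\in X$. Moreover $Z\in q_y$ for every $y\in Z$: apply \eqref{e.stable} and (b) to a node $t$ at which the two values of $c$ differ. So $Z\in(p*q)_y$ for every pair $y\in X$. By \eqref{e.min} we have $q=r*p*q$ for some $r\in\Gamma$, and $r_{(s_0,s_0)}$ concentrates on pairs. Therefore $Z\in q_{(s_0,s_0)}$, contradicting \eqref{e.equal}. This proves the Main Claim and completes the proof of Theorem \ref{t.main}.\hfill$\square$

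\section{Corollaries and further results}

For Sacks and Miller forcing, the proof applies well beyond analytic sets.

\begin{corollary}\label{c.lr}
If there is a proper class of Woodin cardinals, then every maximal antichain in $\Sa$ or $\Mi$ which belongs to $L(\mathbb R)$ is countable.
\end{corollary}

\begin{proof}
For these two forcings, analyticity was used only to apply Theorem \ref{t.ultra} to the sets $\X$ and $\X_t$. These sets now belong to $L(\mathbb R)$, so they are universally Baire by a theorem of Woodin (see \cite[Section 3.3]{larson}). The topology in Theorem \ref{t.ultra} refines the product topology and has a basis of clopen sets. Hence universally Baire sets have the Baire property in it \cite{fmw}.
\end{proof}

The method also applies to Gowers' space of block sequences \cite{gowers}. Let $\FIN_j$ be the set of finitely supported functions $\omega\to\{0,\dots,j\}$ which attain the value $j$, so that $\FIN_0=\{0\}$. Let $T(y)=\max(y-1,0)$. A \emph{block sequence} is an infinite sequence $x=(x_n)$ in $\FIN_k$ in which the support of each term lies entirely below that of the next. Its \emph{span} $\langle x\rangle$ consists of the sums
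\[
T^{i_0}x_{n_0}+\dots+T^{i_l}x_{n_l},\qquad n_0<\dots<n_l,
\]
which lie in $\FIN_k$. Block sequences are ordered by inclusion of spans. The maximal antichains of this order are the mad families studied by Yung \cite{yung}. For $k=1$, the nonexistence of infinite analytic ones is due to Horowitz and Shelah \cite{hs-vector}.

\begin{theorem}
For every $k\geq1$, an analytic maximal antichain of block sequences in $\FIN_k$ has only one element.
\end{theorem}

\begin{proof}
Let $\gamma_j$ be the set of ultrafilters on $\FIN_j$ which, for every $n$, concentrate on functions vanishing below $n$. The union of $\gamma_0,\dots,\gamma_k$ is a compact right topological semigroup under $+$, and $T$ extends to a continuous homomorphism taking $\gamma_j$ onto $\gamma_{j-1}$ for $j\ge1$; see \cite[Chapter 2]{todorcevic}. We first find $q_j$ in the smallest ideal $K_j$ of $\gamma_j$ such that
\[
Tq_j=q_{j-1},\qquad q_i+q_j=q_{\max(i,j)}.
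\]
This is Gowers' construction, with minimality added. Start with $q_0=0$. Given $q_{j-1}$, let $S=\{u\in\gamma_j:Tu=q_{j-1}\}$. Since $T$ maps $K_j$ onto $K_{j-1}$, there is $v\in S\cap K_j$. The set $S+v+q_{j-1}$ is a compact subsemigroup of $S$, so it contains an idempotent $w$. Then $q_j=q_{j-1}+w$ satisfies the displayed equations. It lies in $K_j$, because $K_j$ is also the smallest ideal of $\gamma_0\cup\dots\cup\gamma_j$.

Let $\A$ be the family of spans of the members of the antichain. In Section \ref{s.large}, take the finite block sequences as positions, with $U_p=q_k$ and $\tilde x=\langle x\rangle$. We claim that the empty position is good. If not, fix a large tree $\T$ with empty stem and $[\T]\cap\X=\emptyset$. For $r\in\T$ put $A_r=\{y:r\cat y\in\T\}$. Call $y\in\FIN_j$ \emph{$r$-safe} if $A_r\in y+q_i$ whenever $\max(i,j)=k$. Then $0$ is $r$-safe, and every $r$-safe element of $\FIN_k$ is in $A_r$. By the displayed equations, if $y$ is $r$-safe, then so are all the $y+T^iy'$, for $q_k$-most $y'$.

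Choose a block sequence $x$ recursively so that all the $y+T^ix_n$ are $r$-safe whenever $y$ is $r$-safe, and both $y$ and the terms of $r\in\T$ are sums of images of $x_0,\dots,x_{n-1}$ under powers of $T$. There are finitely many requirements at each step. By induction on initial segments, every block sequence in $\langle x\rangle$ is a branch of $\T$. By maximality one of them is in $\X$, a contradiction.

Any two large trees have branches with a common tail, so $c$ is constant on the good positions. By Lemma \ref{l.decide}(2), as in Proposition \ref{p.large}, the constant value is the span $\langle a\rangle$ of a member of the antichain, and $\langle a\rangle\in q_k$.

Now let $p\in\gamma_k$. By minimality, $q_k=r+p+q_k$ for some $r\in\gamma_k$. So for $r$-most $u$, $p$-most $y$ and $q_k$-most $w$ we have $u+y+w\in\langle a\rangle$. We may take $u,y,w$ so far apart that no term of $a$ meets two of their supports, and then $y\in\langle a\rangle$. Thus $\langle a\rangle$ belongs to every $p\in\gamma_k$. It follows that every block sequence has infinitely many terms in $\langle a\rangle$, and so is compatible with $a$. Hence $a$ is the only member of the antichain.
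\end{proof}

We leave two questions open. The proof for Laver forcing uses analyticity a second time, in \eqref{e.bound}, and we do not know whether Corollary \ref{c.lr} holds for $\La$. We also do not know whether Silver forcing has an uncountable analytic maximal antichain.

\end{document}
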